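\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\rG}{{\mathrm G}}
\newcommand{\rSpin}{{\mathrm{Spin}}}
\newcommand{\gothk}{{\mathfrak k}}
\newcommand{\gothso}{\mathfrak{so}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\heat}{\left( \partial_t + \Delta \right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The blowup criterion on special-holonomy manifolds]{A short proof of the blowup criterion for Yang-Mills flow on special-holonomy manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliveira and Waldron showed that Yang-Mills flow on a special-holonomy manifold stays smooth for as long as a distinguished part of the curvature is controlled. We prove their theorem, in its general local form, using only the maximum principle and integration by parts. No monotonicity formula or $\epsilon$-regularity theorem is involved. The argument requires no energy bound, and applies to any closed $(n-4)$-form.
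\end{abstract}

\maketitle

\tableofcontents

\thispagestyle{empty}

\section{Introduction}

\subsection{Background}

Let $E$ be a Euclidean vector bundle over an oriented Riemannian manifold $(M^n,g)$ without boundary. A family $A(t)$ of metric connections on $E,$ with curvature $F = F_{A(t)},$ is a solution of \emph{Yang-Mills flow} if
\begin{equation}\tag{YM}
\frac{\partial A}{\partial t} = - D_A^* F_A.
\end{equation}
Over a compact base, smooth solutions exist for all time in dimensions two and three (R\aa de \cite{rade}) and in dimension four (Waldron \cite{lte}). In higher dimensions they can blow up in finite time (Naito \cite{naito}). Donaldson \cite{don85, don87} showed that this does not happen for connections with curvature of type $(1,1)$ over a compact K\"ahler manifold.

Oliveira and Waldron \cite{ow} found a blowup criterion which covers the K\"ahler case together with the other special holonomy groups. For holonomy $\rG_2$ or $\rSpin(7),$ the curvature decomposes as $F^7 + F^{14}$ or $F^7 + F^{21},$ and their main theorem says that neither summand can stay bounded at a finite-time singularity.

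Their proof, which is the only one we know of, has three stages. They first decompose the stress-energy tensor, and use this to extend Hamilton's monotonicity formula \cite{hamilton} to time intervals longer than the square of the radius (\cite{ow}, Theorem 5.7). A comparison of Gaussian weights and a bootstrap then make the weighted energy small at all nearby points and scales. Finally, rescaling and Moser's inequality give an $\epsilon$-regularity theorem (\cite{ow}, Theorem 6.2) in the manner of Struwe \cite{struwe} and Chen-Shen \cite{chenshen}, from which the criterion is deduced. The purpose of this note is to give a direct proof which needs none of these steps.

\subsection{Statement of results}

For exceptional holonomy, the result is as follows.

\begin{thm}[Oliveira-Waldron \cite{ow}, Theorem 1.1]\label{thm:intro}
Suppose that $M$ is compact, with holonomy in $\rG_2$ or $\rSpin(7),$ and that $A(t)$ solves (YM) smoothly on $M \times [0,T),$ where $T < \infty.$ If one of the two components of the curvature ($F^7$ or $F^{14}$ for $\rG_2;$ $F^7$ or $F^{21}$ for $\rSpin(7)$) is bounded on $M \times [0,T),$ then $A(t)$ continues smoothly past time $T.$
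\end{thm}

The general version (\cite{ow}, Theorem 7.1) covers the other holonomy groups, allows $M$ to be noncompact and $T$ to be infinite, and asks only that a local supremum be integrable in time. We prove it as Theorem \ref{thm:general} below, with its hypothesis of locally bounded energy removed. Both versions come from the following statement, in which holonomy plays no part.

\begin{thm}[Cf. Theorem \ref{thm:estimate}]\label{thm:intro2}
Let $A(t)$ be a smooth solution of (YM) on $M \times [0,T),$ with $T \leq \infty.$ Suppose that $H(t)$ is a smooth family of $\gothso(E)$-valued 2-forms such that
\begin{equation}\label{potential}
D^*F = D^*H.
\end{equation}
If $\int_0^T \| H(t) \|_{L^\infty(U)} \, dt < \infty$ for an open set $U \subset M,$ then $|F|$ is bounded on $\Omega \times [0,T)$ for every $\Omega \Subset U.$
\end{thm}

The idea is easiest to see when $M$ is compact. Suppose that $\max |F|$ first reaches a large value $L,$ having started well below it. Bernstein's estimate gives $|\nabla F| \leq C L^{3/2},$ so some ball of radius $r \sim L^{-1/2}$ has gained energy of order $L^2 r^n.$ On the other hand, (\ref{potential}) shows that energy enters this ball at a rate of at most $C L^2 r^n \|H\|_{L^\infty}.$ The growth has therefore used up a definite amount of $\int \|H\|_{L^\infty} \, dt,$ however long it took, and this can happen only finitely often.

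Each ingredient has a precedent. The identity (\ref{potential}) on special-holonomy manifolds is taken from \cite{ow}, Lemma 2.3. Substituting it into the local energy identity and integrating by parts a second time is Waldron's device from dimension four (\cite{instantons}, Theorem 2.5), and also underlies \cite{ow}. The gradient estimate is of the standard Bernstein-Shi type \cite{shi}; see Weinkove \cite{weinkove}, Theorem 2.2, for (YM). The scheme of charging each doubling of the curvature to the time integral of a smaller quantity comes from Ricci flow, where Wang \cite{wang} and He \cite{he} carried it out by compactness arguments. Kotschwar, Munteanu, and Wang \cite{kmw} proved a local Ricci-flow estimate in the spirit of Theorem \ref{thm:estimate}. What is added here is the observation that, for (YM), one ball at the scale of the maximum curvature suffices, so that energy never has to be compared across scales.

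The proof of Theorem \ref{thm:intro2} occupies \S\ref{sec:evolution}--\ref{sec:estimate} and is self-contained, given the Bianchi and Weitzenb\"ock identities. To restart the flow in \S\ref{sec:criteria}, we also quote short-time existence. We do not recover the monotonicity formula or the $\epsilon$-regularity theorem of \cite{ow}, which are of independent interest, and we do not discuss the infinite-time singular set. Results of \cite{ow} and \cite{instantons} are numbered as in the arXiv versions.

\section{Closed forms and curvature components}\label{sec:forms}

This section identifies the form $H$ in the cases of interest.

\begin{lemma}[Cf. \cite{ow}, Lemma 2.3]\label{lemma:potential}
Let $\Psi$ be a closed $(n-4)$-form and $\lambda \neq 0$ a constant. For any connection, the 2-form
\begin{equation}\label{hdef}
H = F - \lambda^{-1} * \left( F \wedge \Psi \right)
\end{equation}
satisfies $D^*F = D^*H.$
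\end{lemma}
\begin{proof}
Since $DF = 0$ and $d\Psi = 0,$ we have $D^* {*} \left( F \wedge \Psi \right) = \pm * D \left( F \wedge \Psi \right) = 0.$
\end{proof}

The general theorem of \cite{ow} is stated for a \emph{torsion-free $N(\rG)$-structure}, of which we need only the following features (\cite{ow}, \S 2--3). There is a parallel, hence closed, $(n-4)$-form $\Psi.$ There is also a subbundle $\gothk \subset \Lambda^2 T^*M$ preserved by the self-adjoint operator $*(\cdot \wedge \Psi),$ whose distinct eigenvalues $\lambda_0 = -1, \lambda_1, \ldots$ on $\gothk$ are constant. A connection is \emph{$\gothk$-compatible} if $F$ is a section of $\gothk \otimes \gothso(E).$ In that case $F = \sum_\alpha F^\alpha$ splits orthogonally into eigencomponents, and one writes $F^+ = \sum_{\alpha \neq 0} F^\alpha.$

Taking $\lambda = \lambda_\beta \neq 0$ in (\ref{hdef}), a $\gothk$-compatible connection has
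\begin{equation}\label{hbound}
H = \sum_{\alpha \neq \beta} \left( 1 - \frac{\lambda_\alpha}{\lambda_\beta} \right) F^\alpha, \qquad |H| \leq \max_\alpha \left| 1 - \frac{\lambda_\alpha}{\lambda_\beta} \right| \cdot \Big| \sum_{\alpha \neq \beta} F^\alpha \Big|.
\end{equation}
For $\rG_2$ and $\rSpin(7),$ the form $\Psi$ is the defining 3-form or 4-form, and $\gothk = \Lambda^2 T^*M,$ so that every connection is compatible. The eigenvalues are $-1$ and $2$ on $\Lambda^2_{14}$ and $\Lambda^2_7$ in the first case, and $-1$ and $3$ on $\Lambda^2_{21}$ and $\Lambda^2_7$ in the second. The two choices of $\lambda$ give
\begin{equation}\label{exceptional}
H = 3F^7 \ \mbox{ or } \ \tfrac32 F^{14} \quad (\rG_2), \qquad\qquad H = 4F^7 \ \mbox{ or } \ \tfrac43 F^{21} \quad (\rSpin(7)).
\end{equation}

\section{Curvature evolution under (YM)}\label{sec:evolution}

Let $A(t)$ be a smooth solution of (YM) on $M \times [0,T),$ where $M$ need not be complete. Fix a smooth, compactly supported function $\eta : M \to [0,1],$ and put
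\begin{equation}\label{ndef}
N(t) = \max \left\{ 1, \ \sup_M \eta^2 |F(t)|, \ \sup_M \eta^2 |\nabla F(t)|^{2/3} \right\}.
\end{equation}
If $M$ is compact, one may take $\eta \equiv 1.$

\subsection*{Note} In \S\ref{sec:evolution}--\ref{sec:estimate}, constants depend only on $n,$ the rank of $E,$ the function $\eta,$ and the metric near $\supp \eta.$ They do not depend on the solution or on the time interval. We write $\Delta = d^*d$ on functions, and $\#$ for universal bilinear expressions.

\subsection{Weitzenb\"ock formulae}

We have $\partial_t F = -DD^*F = -(DD^* + D^*D)F,$ which the Weitzenb\"ock formula turns into
$$\left( \partial_t + \nabla^*\nabla \right) F = F \# F + \Rm \# F.$$
Commuting $\nabla$ with $\nabla^*\nabla$ produces curvature terms, and commuting it with $\partial_t$ produces a bracket with $\partial_t A = -D^*F,$ which is linear in $\nabla F.$ By induction, we obtain the usual equations
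\begin{equation}\label{evolution}
\left( \partial_t + \nabla^*\nabla \right) \nabla^k F = \sum_{j=0}^k \left( \nabla^j F \# \nabla^{k-j} F + \nabla^j \Rm \# \nabla^{k-j} F \right).
\end{equation}
On $\supp \eta,$ the cases $k = 0$ and $k = 1$ give
\begin{align}
\heat |F|^2 & \leq -2 |\nabla F|^2 + C \left( 1 + |F| \right) |F|^2 \label{bochner0} \\
\heat |\nabla F|^2 & \leq -2 |\nabla^2 F|^2 + C \left( 1 + |F| \right) |\nabla F|^2 + C |F|^2. \label{bochner1}
\end{align}

\subsection{Gradient estimate}

\begin{lemma}\label{lemma:gradient}
There is a constant $C_0 \geq 1$ as follows. If $N(t_0) \leq Q$ and $\eta^2 |F| \leq Q$ on $M \times [t_0, t_1],$ then $N(t) \leq C_0 Q$ for $t_0 \leq t \leq t_1.$
\end{lemma}
\begin{proof}
Let $u = \eta^4 |F|^2$ and $v = \eta^6 |\nabla F|^2.$ We know that $Q \geq 1$ and $u \leq Q^2,$ and must show that $v \leq CQ^3.$ For $m = 4, 6,$ we have $|\nabla \eta^m| \leq C \eta^{m-1}$ and $|\Delta \eta^m| \leq C\eta^{m-2}.$ Hence (\ref{bochner0}), (\ref{bochner1}), and Young's inequality give
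\begin{align*}
\heat u & \leq -2\eta^4 |\nabla F|^2 + C \eta^3 |F| |\nabla F| + C \left( \eta^2 + \eta^4 |F| \right) |F|^2 \\
& \leq - \eta^4 |\nabla F|^2 + C Q \eta^2 |F|^2, \\
\heat v & \leq -2 \eta^6 |\nabla^2 F|^2 + C \eta^5 |\nabla F| |\nabla^2 F| + C \left( \eta^4 + \eta^6 |F| \right) |\nabla F|^2 + C \eta^6 |F|^2 \\
& \leq C_1 Q \eta^4 |\nabla F|^2 + C Q^2.
\end{align*}
The function $w = v + (C_1 + 1) Q u$ therefore satisfies
\begin{equation}\label{winequality}
\eta^2 \heat w \leq - Q v + C Q^4.
\end{equation}
Consider a point $(x,t)$ where $w$ attains its maximum over $M \times [t_0,t_1].$ If $t = t_0,$ then $v(x,t) \leq N(t_0)^3 \leq Q^3.$ If $t > t_0,$ then $\heat w \geq 0$ at $(x,t),$ and (\ref{winequality}) gives $v(x,t) \leq CQ^3.$ In both cases, $\max v \leq w(x,t) \leq CQ^3.$
\end{proof}

\subsection{Local energy inequality}

\begin{lemma}[Cf. \cite{instantons}, proof of Theorem 2.5]\label{lemma:energy}
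If $D^*F = D^*H,$ then for any smooth, compactly supported function $\varphi \geq 0$ on $M,$ we have
$$\frac{d}{dt} \int_M \varphi |F|^2 \, dV \leq C \int_M \left( |\nabla \varphi| |\nabla F| + |\nabla^2 \varphi| |F| \right) |H| \, dV.$$
\end{lemma}
\begin{proof}
Let $\xi = \iota_{\nabla \varphi} F,$ so that $D^*(\varphi F) = \varphi D^*F - \xi.$ Since $\partial_t F = -DD^*F,$ we have
$$\frac12 \frac{d}{dt} \int \varphi |F|^2 = - \int \varphi |D^*F|^2 + \int \LA \xi, D^*F \RA \leq \int \LA \xi, D^*H \RA = \int \LA D\xi, H \RA.$$
By the Leibniz rule, $|D \xi| \leq C \left( |\nabla \varphi| |\nabla F| + |\nabla^2 \varphi| |F| \right).$
\end{proof}

\section{Local curvature estimate}\label{sec:estimate}

We now assume that $H(t)$ is a smooth family satisfying (\ref{potential}), and let
$$K(t) = \sup_{\supp \eta} |H(t)|.$$
Since $\supp \eta$ is compact, there exists $0 < r_0 \leq 1$ such that for $x \in \supp \eta$ and $r \leq r_0,$ the ball $B = B_r(x)$ is a normal geodesic ball. For $r_0$ small, a standard bump function in normal coordinates gives $\varphi \in C_c^\infty(B)$ with
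\begin{equation}\label{bump}
\varphi \geq 0, \qquad r |\nabla \varphi| + r^2 |\nabla^2 \varphi| \leq C, \qquad \int_B \varphi \, dV \geq C^{-1} \Vol(B).
\end{equation}

\begin{prop}\label{prop:doubling}
There is a constant $\epsilon > 0$ as follows. If $0 \leq t_0 \leq t_1 < T$ and
$$\int_{t_0}^{t_1} K(t) \, dt \leq \epsilon$$
then $N(t_1) \leq 16 C_0 N(t_0).$
\end{prop}
\begin{proof}
Let $Q = 16 N(t_0).$ By Lemma \ref{lemma:gradient}, it is enough to show that $\eta^2 |F| < Q$ on $M \times [t_0,t_1].$ Suppose not. After decreasing $t_1,$ we may assume that $\eta^2 |F| \leq Q$ on $M \times [t_0,t_1],$ with equality at a point $(x_1,t_1).$ Lemma \ref{lemma:gradient} then applies on this interval.

Fix a constant $\delta > 0$ with
$$\delta \leq r_0, \qquad \delta \sup |\nabla \eta| \leq \tfrac12, \qquad \delta \, (4C_0)^{3/2} \leq \tfrac12$$
and put
$$L = |F(x_1,t_1)| = \frac{Q}{\eta(x_1)^2}, \qquad r = \frac{\delta}{\sqrt{L}}, \qquad B = B_r(x_1).$$
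As $Q \geq 1,$ we have $r \leq \delta \eta(x_1).$ Hence $r \leq r_0,$ and $\eta \geq \eta(x_1)/2$ on $B;$ that is, $\eta^{-2} \leq 4L/Q$ on $B.$ It follows that
\begin{equation}\label{ballbounds}
|F| \leq 4L, \qquad |\nabla F| \leq (4C_0 L)^{3/2} \qquad \mbox{on } B \times [t_0,t_1].
\end{equation}
At the two ends of the time interval, we have on $B$
\begin{equation}\label{endpoints}
|F(t_0)| \leq \frac{4L}{Q} N(t_0) = \frac{L}{4}, \qquad |F(t_1)| \geq L - (4C_0L)^{3/2} r \geq \frac{L}{2}.
\end{equation}
The lower bound comes from integrating the gradient bound in (\ref{ballbounds}) along geodesics from $x_1.$

Now take $\varphi$ as in (\ref{bump}), and integrate Lemma \ref{lemma:energy} from $t_0$ to $t_1.$ Using (\ref{endpoints}) on the left and (\ref{ballbounds}) on the right, we obtain
\begin{align*}
\frac{3L^2}{16} \int_B \varphi \, dV & \leq \int_B \varphi \left( |F(t_1)|^2 - |F(t_0)|^2 \right) dV \\
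& \leq C \left( \frac{L^{3/2}}{r} + \frac{L}{r^2} \right) \Vol(B) \int_{t_0}^{t_1} K(t) \, dt \ \leq \ C \delta^{-2} \epsilon \, L^2 \, \Vol(B).
\end{align*}
In view of (\ref{bump}), we may cancel $L^2 \, \Vol(B)$ to get $1 \leq C \delta^{-2} \epsilon.$ This is a contradiction if $\epsilon$ is small enough.
\end{proof}

\begin{thm}\label{thm:estimate}
Let $A(t)$ be a smooth solution of (YM) on $M \times [0,T),$ with $T \leq \infty,$ satisfying (\ref{potential}). For all $0 \leq t < T,$ we have
\begin{equation}\label{mainestimate}
N(t) \leq C N(0) \exp \left( C \int_0^t K(s) \, ds \right).
\end{equation}
\end{thm}
\begin{proof}
Divide $[0,t]$ into at most $1 + \epsilon^{-1} \int_0^t K \, ds$ intervals, over each of which the integral of $K$ is at most $\epsilon,$ and apply Proposition \ref{prop:doubling} to each in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
Choose $\eta$ with support in $U$ and equal to $1$ on $\Omega.$ Then $|F(t)| \leq N(t)$ on $\Omega,$ and the right-hand side of (\ref{mainestimate}) is bounded independently of $t.$
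\end{proof}

\section{Blowup criteria on special-holonomy manifolds}\label{sec:criteria}

It remains to pass from a curvature bound to an extension of the flow. This step is standard and is also used in \cite{ow}; we include it for completeness. We quote the short-time existence theorem: every smooth connection over a compact manifold is the initial value of a smooth solution of (YM) on some interval $[0,\tau).$ See \cite{dk}, \S 6, where the argument does not depend on the dimension.

\begin{lemma}\label{lemma:extension}
Let $A(t)$ be a smooth solution of (YM) on $M \times [0,T),$ with $M$ compact and $T < \infty.$ If $|F|$ is bounded, then $A(t)$ continues smoothly past time $T.$
\end{lemma}
\begin{proof}
Let $k \geq 1,$ and assume that $\nabla^j F$ is bounded for $j < k.$ By (\ref{evolution}), we have
$$\heat |\nabla^k F|^2 \leq c \left( 1 + |\nabla^k F|^2 \right)$$
for some $c < \infty.$ Since $T < \infty,$ the maximum principle bounds $\nabla^k F.$ By induction, all covariant derivatives of $F$ are bounded.

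Write $a = A(t) - A(0)$ and $\nabla_0 = \nabla_{A(0)}.$ Then $\partial_t \nabla_0^k a = -\nabla_0^k D^*F$ is a polynomial in the tensors $\nabla^j F,$ for $j \leq k+1,$ and $\nabla_0^j a,$ for $j < k.$ A second induction bounds $\partial_t \nabla_0^k a$ and $\nabla_0^k a$ for every $k \geq 0.$ Thus $A(t)$ has a $C^\infty$ limit as $t \nearrow T,$ from which we restart the flow. The joined solution is smooth at time $T,$ because (YM) expresses all time derivatives in terms of spatial ones.
\end{proof}

\begin{thm}[Cf. \cite{ow}, Theorem 7.1]\label{thm:general}
Let $M$ carry a torsion-free $N(\rG)$-structure, and let $A(t)$ be a smooth $\gothk$-compatible solution of (YM) on $M \times [0,T),$ with $T \leq \infty.$ Fix $\beta$ with $\lambda_\beta \neq 0,$ and suppose that for every open set $U \Subset M,$
\begin{equation}\label{integrable}
\int_0^T \Big\| \sum_{\alpha \neq \beta} F^\alpha(t) \Big\|_{L^\infty(U)} \, dt < \infty.
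\end{equation}
(For $\beta = 0,$ the sum is $F^+.$) Then $|F|$ is bounded on $\Omega \times [0,T)$ for every $\Omega \Subset M.$ If $M$ is compact and $T < \infty,$ then $A(t)$ continues smoothly past time $T.$
\end{thm}
\begin{proof}
Define $H$ by (\ref{hdef}) with $\lambda = \lambda_\beta,$ and choose $U$ with $\Omega \Subset U \Subset M.$ By Lemma \ref{lemma:potential}, (\ref{hbound}), and (\ref{integrable}), the hypotheses of Theorem \ref{thm:intro2} hold. This gives the curvature bound, and Lemma \ref{lemma:extension} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
By (\ref{exceptional}), we may take $H$ to be a constant multiple of the bounded component. Since $T < \infty,$ Theorem \ref{thm:intro2} applies with $\Omega = U = M,$ and Lemma \ref{lemma:extension} extends the flow.
\end{proof}

\begin{rmk}
The proof uses that $\Psi$ is closed, but never that it is parallel or a calibration. The formulas (\ref{exceptional}) are pointwise algebraic, so Theorem \ref{thm:intro} also holds on a compact 7-manifold with a closed $\rG_2$-structure, whether or not it is torsion-free.
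\end{rmk}

\end{document}
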